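# A Brauer–Siegel theorem at finite level for Hessian elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract –** Let $K=\mathbb F_q(t)$ have characteristic $p\ge5$, and let $E_d/K$ be the curve $y^2+xy-t^dy=x^3$, where $p\nmid d$. Griffon proved that the order of its Tate–Shafarevich group times its regulator is $H(E_d/K)^{1+o(1)}$. We determine the asymptotic structure of the group itself. Uniformly in $N$,
$$|\text{Ш}(E_d/K)[N]|=H(E_d/K)^{\frac{k}{k+\kappa}+o(1)},\qquad k=v_p(N),\quad \kappa=\frac{p+1}{p-1}.$$
For $p^k$-Selmer groups the same law holds with a power saving, whose optimal exponent we find. We also make Griffon's theorem uniform in $p$ and $q$, with a power-saving error for almost all $d$.

*2010 Math. Subj. Classification:* 11G05, 11G40, 14F22, 14F30.

## Introduction

Let $\mathbb F_q$ have characteristic $p\ge5$ and put $K=\mathbb F_q(t)$. For $d\ge2$ prime to $p$, the Hessian elliptic curve over $K$ is
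$$E_d:\quad y^2+xy-t^dy=x^3 .$$
Write $\text{Ш}_d$ for its Tate–Shafarevich group, which is finite, $\mathrm{Reg}_d$ for its regulator, and $H_d=q^{\lceil d/3\rceil}$ for its exponential differential height. Griffon [Gr] proved the following analogue of the Brauer–Siegel theorem:
$$\frac{\log(|\text{Ш}_d|\cdot \mathrm{Reg}_d)}{\log H_d}=1+O_{q,\epsilon}\Big(\Big(\frac{\log\log d}{\log d}\Big)^{1/4-\epsilon}\Big).\tag{1}$$

Our main result shows that (1) is the limiting case of a theorem about each of the groups $\text{Ш}_d[N]$. Put
$$\kappa=\frac{p+1}{p-1},\qquad \beta_k=\frac{k}{k+\kappa}\quad(k\ge0).$$

**Theorem 1 –** *For every $N\ge1$ one has, with an absolute implied constant,*
$$\frac{\log|\text{Ш}_d[N]|}{\log H_d}=\beta_{v_p(N)}+O\Big(\sqrt{\frac{\log p}{\log d}}\Big).$$
*For $N=p^k$ the error is also $O(k\log p/\log d)$. For no $q$ is the error $o((\log d)^{-1/2})$ uniformly in $N$.*

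In characteristic $5$, for instance, the subgroups killed by $5$, $25$ and $125$ have orders about $H_d^{2/5}$, $H_d^{4/7}$ and $H_d^{2/3}$. Taking second differences in $k$, the number of cyclic factors of order exactly $p^k$ in $\text{Ш}_d[p^\infty]$ is
$$\Big(\frac{2\kappa}{(k+\kappa-1)(k+\kappa)(k+\kappa+1)}+O\Big(\frac{k\log p}{\log d}\Big)\Big)\log_pH_d .$$

For the flat Selmer groups we find the exact size of the error. In §4.3 we write down a nonnegative integer matrix of size $3k-2$. Let $\rho_{p,k}$ be its largest eigenvalue. For example, $\rho_{p,1}=(p\pm2)/3$ when $p\equiv\pm1\bmod 3$.

**Theorem 2 –** *Let $k\ge1$ with $(p,k)\ne(5,1)$, and let $\delta=\log_p\rho_{p,k}$. Then $0<\delta<1$ and*
$$\log_q|\mathrm{Sel}_{p^k}(E_d/K)|=\beta_k\cdot\frac d3+O_{p,k}(d^{\delta}).$$
*The error has exact order $d^\delta$ for $d=p^r-1$ as $r\to\infty$. When $(p,k)=(5,1)$, the error is $O(\log d)$.*

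Finally, we sharpen (1) itself and remove its dependence on the ground field.

**Theorem 3 –** *Let $n$ be the order of $p$ modulo $d$. For every $\epsilon>0$,*
$$\frac{\log(|\text{Ш}_d|\cdot\mathrm{Reg}_d)}{\log H_d}=1+O_\epsilon\Big(\min\Big\{n^{-1/2+\epsilon},\sqrt{\frac{\log p}{\log d}}\Big\}\Big),$$
*with a constant independent of $p$ and $q$. The same estimate holds with $|\text{Ш}_d|$ or $|\text{Ш}_d[p^\infty]|$ in place of the product.*

Thus the Brauer–Siegel ratio tends to $1$ along every sequence $(p,q,d)$ with $n\to\infty$. For fixed $p$, one has $n\ge d^{1/2}$ for all $d$ outside a set of density zero [KP, Thm. 1]. For these $d$,
$$\log_q(|\text{Ш}_d|\cdot\mathrm{Reg}_d)=\frac d3+O_\epsilon(d^{3/4+\epsilon}).$$

The exponents $\beta_k$ are not special to the Hessian family. We prove the estimates of Theorems 1 and 3 for the Kummer family of any *rigid* curve (Definition 1.1), provided that $\text{Ш}_d$ is finite. In particular they hold unconditionally for $y^2=x(x+1)(x+t^d)$ and for $y^2+xy=x^3-t^d$.

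One question is left open. Griffon's upper bound for the ratio in (1) is $1+O_q(\log\log d/\log d)$, and one would like a lower bound of the same quality. Theorem 3 gives it when $n\ge(\log d)^{2+\epsilon}$, but not for every $d$.

**Remark.** The first theorem of type (1) is due to Hindry and Pacheco [HP]. Ulmer [U5] reproved and extended their results and Griffon's by $p$-adic methods. Griffon and de Wit [GW] gave curves with $|\text{Ш}|=H^{1+o(1)}$ and trivial $p$-part.

The computation of $\text{Ш}[p^\infty]$ from crystalline cohomology, through words attached to orbits, comes from Dummigan [Du] and Ulmer [U4, U5]. The closest work is [U4], which gives the invariant factors for the Legendre curve, orbit by orbit, when $p$ is balanced. Related uses of eigenlines and of circular words appear in [Ek] and [UB]. To our knowledge, the limit law $\beta_k$, Theorem 2 and the bound in terms of $n$ are new.

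Here is an outline of the proof. Each orbit of $p$ on $\mathbb Z/d\mathbb Z$ defines a periodic walk on $\mathbb Z$. We show that the size of the $p^k$-Selmer group is governed by the number of excursions of height at most $k$ in these walks. On average the walks behave like a correlated random walk, and $\beta_k$ is the solution of its gambler's ruin problem. The Birch and Swinnerton-Dyer (BSD) formula is needed only for an upper bound.

Section 1 describes the curves and their cohomology. Section 2 contains the algebra of periodic words, which is applied to $\text{Ш}_d$ in §3. The counting is done in §4, and the theorems are proved in §5.

**Notations.** We write $q=p^\nu$ and $\Lambda=\log d/\log p$. The ring $W=W(\mathbb F_q)$ has Frobenius $\sigma$. Implied constants are absolute unless otherwise indicated. The regulator is normalized to be rational, as in [Gr].

## 1. Hessian and other rigid elliptic curves

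**Definition 1.1.** An elliptic curve $E/K$ is *rigid* if:

- it has exactly one bad place other than $0$ and $\infty$, and this place has degree one and multiplicative reduction;
- no pole of $j(E)$ has order divisible by $p$.

From now on $E$ is rigid, $E_d$ is its pull-back by $t\mapsto t^d$, and $X\to\mathbb P^1$ is the minimal regular model of $E_d$. The curves $y^2+xy-ty=x^3$, $y^2+xy=x^3-t$ and $y^2=x(x+1)(x+t)$ are rigid. For them $\text{Ш}_d$ is finite, by [U1, §6] and [U3]. We use [U2] and [SS] for standard facts on elliptic surfaces.

### 1.1 Differentials and height

Choose a Weierstrass equation for $E$ that is minimal away from $0$ and $\infty$. Let $c_4,c_6,\Delta$ be its invariants and $\eta$ its invariant differential. Put
$$\alpha_0=\min\Big\{\frac{\operatorname{ord}_0c_4}{4},\frac{\operatorname{ord}_0c_6}{6}\Big\},\qquad \alpha_1=-\min\Big\{\frac{\operatorname{ord}_\infty c_4}{4},\frac{\operatorname{ord}_\infty c_6}{6}\Big\}.$$
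Since $\alpha_i\in\frac14\mathbb Z\cup\frac16\mathbb Z$, we have
$$p\alpha_i\equiv\pm\alpha_i \pmod{\mathbb Z}.\tag{1.1}$$
The identity $1728\Delta=c_4^3-c_6^2$ gives $12\alpha_0=\operatorname{ord}_0\Delta+\min\{0,\operatorname{ord}_0j\}$, and similarly at $\infty$. Hence
$$\alpha_1-\alpha_0=\tfrac1{12}\deg j(E)\ge\tfrac1{12}.$$
For the Hessian curve, $c_4=1+24t$ and $c_6=-(1+36t+216t^2)$, so $(\alpha_0,\alpha_1)=(0,\frac13)$.

Néron differentials of $E_d$ at $0$ and $\infty$ are $t^{\lfloor d\alpha_0\rfloor}\eta$ and $t^{\lceil d\alpha_1\rceil}\eta$. Therefore $H^0(X,\Omega^2)$ has the basis
$$t^m\,\frac{dt}{t}\wedge\eta\qquad(d\alpha_0<m<d\alpha_1).\tag{1.2}$$
Write $H_d=q^h$. This space has dimension $h-1$, so $h=(\alpha_1-\alpha_0)d+O(1)$ and $h\ge d/12$.

### 1.2 Crystalline cohomology

Let $M=H^2_{\rm cris}(X/W)$, with its $\sigma$-linear Frobenius $\varphi$. Let $I$ be the image of the open interval $(\alpha_0,\alpha_1)$ in $\mathbb R/\mathbb Z$, and put
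$$f=\mathbf 1_I-\mathbf 1_{-I}.$$

**Proposition 1.2 –** *The arcs $I$ and $-I$ are disjoint, and $\deg j(E)\le 6$. The crystalline cohomology of $X$ is torsion-free and vanishes in odd degrees. Moreover*
$$M=M_{\rm triv}\oplus\bigoplus_{m\in Z}We_m,\qquad \varphi(e_m)=u_m\,p^{1+f(m/d)}e_{pm},\quad u_m\in W^\times .$$
*Here $Z\subset\mathbb Z/d\mathbb Z$ is stable under multiplication by $p$ and contains every $m$ with $f(m/d)\ne0$. The summand $M_{\rm triv}$ is a direct sum of modules $W(\mathbb F_{q^i})$ with $\varphi=p\sigma$.*

*Proof:* We have $H^1(X,\mathcal O)=0$. Since $dj(E_d)\ne0$, the Kodaira–Spencer map is nonzero. So a global $1$-form on $X$ restricts to zero on the generic fibre, and has the form $g(t)\,dt$. Pulling back by the zero section gives $g=0$.

By Serre duality, Hodge cohomology now vanishes in odd total degree. Hence the Hodge spectral sequence degenerates and de Rham cohomology vanishes in odd degrees. By universal coefficients, crystalline cohomology is torsion-free, vanishes in odd degrees, and satisfies $M/pM=H^2_{\rm dR}(X)$.

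The geometric trivial lattice has a basis consisting of the zero section, a fibre and the non-identity fibre components. Galois permutes this basis. Up to sign, the discriminant is the product of the orders of the component groups, which is prime to $p$ by Definition 1.1. So this lattice gives an orthogonal direct summand $M_{\rm triv}$ of the stated form. Let $M'$ be its complement.

Over $\overline{\mathbb F}_q$, the group $\mu_d$ acts on $X$ by $t\mapsto\zeta t$. Let $M'_m$ be the eigenspace for the $m$-th power of the Teichmüller character. Galois acts compatibly on $\mu_d$ and on Witt vectors, so $M'_m$ descends to $W$. Since $\varphi$ is $\sigma$-linear and commutes with $\mu_d$, it maps $M'_m$ into $M'_{pm}$.

We claim that $M'_m$ has rank at most one. By the Lefschetz formula, the character of $\mu_d$ on $M'$ may be computed $\ell$-adically. Let $V$ be the middle extension to $\mathbb G_m$ of the sheaf $H^1(E,\overline{\mathbb Q}_\ell)$, and let $\iota:\mathbb G_m\to\mathbb P^1$ be the inclusion. By the Leray spectral sequence, the $\ell$-adic complement of the trivial lattice is
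$$\bigoplus_{\chi^d=1}H^1\big(\mathbb P^1_{\overline{\mathbb F}_q},\iota_*(V\otimes\mathcal L_\chi)\big).\tag{1.3}$$
Each summand is a quotient of $H^1_c(\mathbb G_m,V\otimes\mathcal L_\chi)$. The sheaf $V\otimes\mathcal L_\chi$ is tame and geometrically irreducible of rank two, and its rank drops by one at a single point. The Grothendieck–Ogg–Shafarevich formula gives $\dim H^1_c=1$, which proves the claim.

Let $Z=\{m:M'_m\ne0\}$, choose generators $e_m$, and write $\varphi(e_m)=u_mp^{v_m}e_{pm}$. By Mazur's theorem [BO, Thm. 8.26], the image of $\varphi^{-1}(p^iM)$ in $H^2_{\rm dR}(X)$ is the $i$-th step of the Hodge filtration. So $v_m\in\{0,1,2\}$. Also $v_m=2$ exactly when $m$ occurs in $H^0(X,\Omega^2)$, and $v_m=0$ exactly when $m$ occurs in its dual $H^2(X,\mathcal O)$. By (1.2), these conditions say $m/d\in I$ and $m/d\in-I$ respectively.

The two conditions exclude each other. Taking $d=2$, we see that $(\alpha_0,\alpha_1)$ contains no point of $\frac12\mathbb Z$. This gives the first assertion. ∎

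## 2. Preliminaries for the computation of Ш

### 2.1 Action of $p$ on $\mathbb Z/d\mathbb Z$

Let $\mathscr O$ be the set of orbits of multiplication by $p$ on $\mathbb Z/d\mathbb Z$. Put $\Omega=\sum_{o\in\mathscr O}\log(2|o|)$, so that $\Omega\ge\log d$. For $r\mid n$, the orbits of length $r$ lie in the subgroup of order $d_r=\gcd(d,p^r-1)$.

**Lemma 2.1 –** *One has $d_r\le dr/n$, $\ |\mathscr O|\ll d/\Lambda$, $\ \Omega\ll d/\sqrt\Lambda$ and $\Omega\ll_\epsilon dn^{-1+\epsilon}$.*

*Proof:* The $n/r$ powers of $p^r$ modulo $d$ are all congruent to $1$ modulo $d_r$, so $n/r\le d/d_r$. Thus there are at most $d/n$ orbits of each length $r\mid n$, and the divisor bound gives the last estimate.

At most $\sum_{1\le r\le\Lambda/2}p^r\le2\sqrt d$ residues lie in orbits of length at most $\Lambda/2$. The other two estimates follow, since $\log(2r)/r\ll r^{-1/2}$. ∎

### 2.2 Periodic words

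A *word of period $l$* is a map $w:\mathbb Z/l\mathbb Z\to\{-1,0,1\}$. Its *walk* $(s_j)_{j\in\mathbb Z}$ is given by $s_0=0$ and $s_{j+1}=s_j+w_j$. Let $P(w)$ and $P'(w)$ be the numbers of letters $1$ and $-1$ in a period. The *range* $R(w)=\sup s-\inf s$ is finite exactly when $P=P'$.

An *arch* is a pair $(i,j)$ with $j\ge i+2$ and $s_i=s_j<s_a$ for all $i<a<j$. These $a$ are its *interior points*, and its *height* is $\max_a s_a-s_i$. Let $A_k(w)$ be the number of arches of height at most $k$, up to translation by $l\mathbb Z$.

A *summit* is an arch of height one, so its letters are $1,0,\dots,0,-1$. Let $w'$ be obtained from $w$ by replacing the letters of every summit by zeros. This lowers the walk by one at the interior points of summits, and it decreases both $P$ and $P'$ by $A_1(w)$.

**Lemma 2.2 –** *One has $A_k(w)=A_1(w)+A_{k-1}(w')$. If $w\neq0$, then $R(w')=R(w)-1$.*

*Proof:* Take an arch $(i,j)$ of $w$ of height at least two. Its endpoints and its interior points at level $s_i+1$ are not lowered, while all its highest points are. So it is an arch of $w'$ of height one less.

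Conversely, an arch $(i,j)$ of $w'$ has $w_i=1$ and $w_{j-1}=-1$, so its endpoints were not lowered. It is therefore an arch of $w$, and not a summit. This proves the first formula.

If $0<R(w)<\infty$, all maxima of the walk are lowered and its minimum is unchanged. If $R(w)=\infty$, then $R(w')=\infty$, because $P-P'$ is unchanged. ∎

### 2.3 The group attached to a word

Fix units $u_j\in W^\times$ for $j\in\mathbb Z/l\mathbb Z$, and write $w_j^\pm=\max\{0,\pm w_j\}$. Let $C(w)$ be the cokernel of the $\mathbb Z_p$-linear map
$$D_w:\bigoplus_jWg_j\to\bigoplus_jWe_j,\qquad xg_j\mapsto p^{w_j^+}u_j\sigma(x)e_{j+1}-p^{w_j^-}xe_j .$$
For the zero word, $C(0)\cong W/(u\sigma^l-1)W$ for some unit $u$. If all $u_j$ lie in $\mathbb Z_p$, then $u=\prod u_j$.

**Lemma 2.3 –** *If $w\ne0$, then $|C(w)/pC(w)|=q^{A_1(w)}$ and $pC(w)\cong C(w')$.*

*Proof:* Modulo $p$, a zero letter identifies the lines at its two ends, and a nonzero letter kills the line at its lower end. One copy of $\mathbb F_q$ survives for each summit, which gives the first assertion.

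Define a map from the complex $D_{w'}$ to the complex $D_w$ as follows. Multiply $e_j$ by $p$ if $j$ is an interior point of a summit of $w$. Multiply $g_j$ by $p$ if both $j$ and $j+1$ are such points. Leave the other basis vectors unchanged. The formula for $D_w$ shows that this is an injective map of complexes.

A summit with $a$ interior points contributes an injective map $\mathbb F_q^{a-1}\to\mathbb F_q^{a}$ to the quotient complex. The snake lemma gives
$$0\to C(w')\to C(w)\to\mathbb F_q^{A_1(w)}\to0 .$$
The image of $C(w')$ contains $pC(w)$ and has the same index, so the two are equal. ∎

Any finitely generated $\mathbb Z_p$-module $C$ satisfies
$$|C[p^k]|=|C/p^kC|\cdot p^{-k\operatorname{rk}C}.\tag{2.1}$$

**Proposition 2.4 –** *Write $C=C(w)$ and $R=R(w)$. Then $\operatorname{rk}C\le\nu$, and the following hold.*

1. *For $k\geq 1$, one has $0\le\log_q|C/p^kC|-A_k(w)\le\max\{0,k-R\}$.*
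2. *If $R=\infty$, then $|C|=q^{\min\{P,P'\}}$.*
3. *If $R<\infty$, then $p^RC\cong C(0)$ and $|C_{\rm tors}|\ge q^{P}p^{-R\operatorname{rk}C}$. Equality holds if $C(0)$ is torsion-free.*

*Proof:* Iterating the two lemmas gives $|C/p^kC|=q^{A_k(w)}$ for $k\le R$.

If $R=\infty$, the iteration removes $\min\{P,P'\}$ summits in all and reaches a nonzero word without summits. The group of that word is zero by Nakayama's lemma.

If $R<\infty$, the iteration reaches the zero word after $R$ steps. So $A_R(w)=P$, and $p^RC\cong C(0)$ is a quotient of $W\cong\mathbb Z_p^\nu$. This gives the bound on the rank and assertion 1 for $k>R$. Assertion 3 follows from (2.1) with $k=R$. ∎

## 3. The $p$-primary part of Ш

From here on we assume that $\text{Ш}_d$ is finite. To the orbit $o$ of $m$ we attach the word $w_o=(f(p^jm/d))_j$ of period $|o|$. If $o\subset Z$, let $C_o=C(w_o)$, formed with the units $u_{p^jm}$. Otherwise $w_o=0$, and we put $C_o=0$. Set
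$$C=\bigoplus_{o}C_o,\qquad \mathcal A_k=\sum_oA_k(w_o).$$
By (1.2), we have $\sum_oP(w_o)=h-1$.

**Theorem 3.1 –** *One has $\text{Ш}_d[p^\infty]\cong C_{\rm tors}$ and $|\mathrm{Sel}_{p^k}(E_d/K)|=|C/p^kC|$.*

*Proof:* Let $\mathcal N$ be the kernel of $W\Omega_X^\bullet\to\mathcal O_X$. The flat cohomology $R\Gamma(X,\mathbb Z_p(1))$ is the fibre of
$$\varphi/p-1:R\Gamma(X,\mathcal N)\to R\Gamma(X,W\Omega_X^\bullet);$$
see [Il, II.5] and [BMS, Prop. 8.4].

By Proposition 1.2 and its proof, $H^1(X,\mathcal O)$, $H^1_{\rm cris}$ and $H^3_{\rm cris}$ vanish, and $M\to H^2(X,\mathcal O)$ is surjective with kernel $M^1=\varphi^{-1}(pM)$. Hence $H^2(X,\mathcal N)=M^1$ and $H^3(X,\mathcal N)=0$. We obtain an exact sequence
$$0\to H^2(X,\mathbb Z_p(1))\to M^1\xrightarrow{\ \varphi/p-1\ }M\to H^3(X,\mathbb Z_p(1))\to0 .$$
The group $\mathrm{Br}(X)$ is isomorphic to $\text{Ш}_d$ [U2, Lect. 3], so it is finite. The Kummer sequence then identifies the left-hand term with $\mathrm{NS}(X)\otimes\mathbb Z_p$, and the torsion of the right-hand term with $\text{Ш}_d[p^\infty]$.

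On each summand of $M_{\rm triv}$ the middle map is $\sigma-1$, with kernel and cokernel $\mathbb Z_p$. On the summand of an orbit, $M^1$ has basis $g_j=p^{w_j^-}e_{p^jm}$ and the middle map is $D_{w_o}$. This proves the first assertion.

The kernel and cokernel of the middle map have equal ranks, so the Shioda–Tate formula gives $\operatorname{rk}C=\operatorname{rk}E_d(K)$. Finally $E_d(K)[p]=0$, because $j(E_d)\notin K^p$. The second assertion follows from (2.1) and the equality $|\mathrm{Sel}_{p^k}|=|E_d(K)/p^k|\cdot|\text{Ш}_d[p^k]|$. ∎

For a residue $m$, let $n_m$ be the length of its orbit and put
$$S(m)=\max_{1\le J\le n_m}\Big|\sum_{0\le j<J}f(p^jm/d)\Big|.$$

**Corollary 3.2 –** *For every $k\ge1$,*
$$0\le\log_q|\mathrm{Sel}_{p^k}(E_d/K)|-\mathcal A_k\le k\cdot\#\{o:R(w_o)<k\},\tag{3.1}$$
$$\big|\log_q|\text{Ш}_d[p^k]|-\mathcal A_k\big|\le k\,|\mathscr O|,\tag{3.2}$$
$$\log_q|\text{Ш}_d[p^\infty]|\ge h-1-2\sum_{m}S(m)/n_m .\tag{3.3}$$

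*Proof:* The first two follow from Proposition 2.4(1) and (2.1). For $m\in o$ we have $|P-P'|\le S(m)$, and $R\le 2S(m)$ if $R$ is finite. So assertions 2 and 3 of that proposition give $\log_q|(C_o)_{\rm tors}|\ge P(w_o)-2S(m)$. Average over $m\in o$ and sum over $o$. ∎

## 4. Bounds on arches and ranges

### 4.1 A random walk

Fix $x_0\in I$. Choose $x_{j+1}$ uniformly among the $p$ solutions of $px_{j+1}=x_j$ in $\mathbb R/\mathbb Z$. Put $\varepsilon_j=f(x_j)$ and $T_j=\varepsilon_0+\dots+\varepsilon_j$, so that $T_0=1$. Given $k\ge1$, let $\theta$ be the first $j$ with $T_j\notin[1,k]$.

**Lemma 4.1 –** *One has $\mathbb P(T_\theta=0)=\beta_k$ and $\mathbb E\,\theta\le45k$. Moreover, for $J\ge1$,*
$$\mathbb P\big(|T_j-1|\le k\text{ for all }j\le J\big)\ll k^2/J .$$

*Proof:* We adapt the classical martingale solution of the gambler's ruin problem. Let $\Sigma=\{\pm\alpha_0,\pm\alpha_1\}\subset\mathbb R/\mathbb Z$. By (1.1) we have $p\Sigma=\Sigma$, so no $x_j$ lies in $\Sigma$. Put $B(x)=\{x\}-\frac12$. Outside $\Sigma$,
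$$f(x)=B(x-\alpha_1)+B(x+\alpha_1)-B(x-\alpha_0)-B(x+\alpha_0).$$
The distribution relation $\sum_{py=x}B(y-\alpha)=B(x-p\alpha)$ and (1.1) give $\sum_{py=x}f(y)=f(x)$. In other words, $\mathbb E(\varepsilon_{j+1}\mid x_j)=\varepsilon_j/p$. Hence, with $c=1/(p-1)$,
$$Y_j=T_j+c\,\varepsilon_j$$
is a martingale. Its increments $\xi_j=(p\varepsilon_j-\varepsilon_{j-1})/(p-1)$ satisfy $|\varepsilon_j|\le|\xi_j|\le3/2$.

Given $x_j$, the point $x_{j+2}$ is uniform among $p^2\ge25$ equally spaced points. So
$$\mathbb E(\xi_{j+2}^2\mid x_j)\ge2\big(\tfrac1{12}-\tfrac1{25}\big)>\tfrac1{12}.$$
For any bounded stopping time $\vartheta$, it follows that
$$\mathbb E\,\vartheta\le12\,\mathbb E\sum_{j<\vartheta}\xi_{j+2}^2\le12\,\mathbb E(Y_\vartheta-Y_0)^2+27.\tag{4.1}$$

Up to time $\theta$, the martingale stays in $[-c,k+1+c]$, and its mean is $1+c$. The variance of $Y_{\min\{\theta,J\}}$ is thus at most $(1+2c)k=\kappa k$. Letting $J\to\infty$ in (4.1) gives $\mathbb E\,\theta\le45k$.

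If $T_\theta=0$, then $\varepsilon_\theta=-1$ and $Y_\theta=-c$. Otherwise $Y_\theta=k+1+c$. Optional stopping gives
$$\mathbb P(T_\theta=0)=\frac{k}{k+1+2c}=\beta_k .$$
For the last assertion, stop when $|T_j-1|>k$ or $j=J$. Then $|Y_\vartheta-Y_0|\le k+2$, and we conclude by (4.1) and Markov's inequality. ∎

### 4.2 Counting arches

Call the components of $(\mathbb R/\mathbb Z)\setminus\Sigma$ *cells*. The function $f$ is constant on each cell, and $I$ is a cell.

A *branch of length $j$* over a cell is one of the $p^j$ arcs $\gamma$ that multiplication by $p^j$ maps bijectively onto it. For $0\le i\le j$, the arc $p^{j-i}\gamma$ lies in a single cell. So $\gamma$ determines letters $\varepsilon_0,\dots,\varepsilon_j$ and sums $T_0,\dots,T_j$. The first $j$ steps of the random walk amount to a uniform choice of branch over $I$.

We say that a residue $m$ *follows* $\gamma$ if $(p^{-j}m)/d\in\gamma$, the inverse being taken modulo $d$. Multiplication by $p^{-j}$ permutes the residues, so
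$$\#\{m\text{ following }\gamma\}=d\,|\gamma|+O(1).\tag{4.2}$$

An arch is determined by its last letter, which is $-1$. A letter $-1$ ends an arch of height at most $k$ exactly when the sums read backwards from it reach $0$ before $-k-1$. As $f$ is odd, replacing $m$ by $-m$ gives
$$\mathcal A_k=\#\Big\{m:\ \frac md\in I,\text{ and the sums }\sum_{i=0}^jf\Big(\frac{p^{-i}m}{d}\Big)\text{ reach }0\text{ before }k+1\Big\}.\tag{4.3}$$

**Proposition 4.2 –** *One has $\mathcal A_k=\beta_kh+O(kd/\Lambda)$. Moreover, if $\Lambda$ is large enough, at least $d|I|/2$ residues lie in orbits of range $\gg\sqrt\Lambda$.*

*Proof:* We may assume $\Lambda\ge2$. Take $J=\lfloor\Lambda/2\rfloor$, so that there are at most $\sqrt d$ branches of length $J$ over $I$. By (4.2) and (4.3),
$$\mathcal A_k=d|I|\big(\beta_k+O(\mathbb P(\theta>J))\big)+O(\sqrt d).$$
Lemma 4.1 gives $\mathbb P(\theta>J)\le45k/J$, which proves the first assertion. The second follows in the same way from the last part of that lemma, with $k$ a small constant times $\sqrt\Lambda$. ∎

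### 4.3 The exact error for Hessian curves

In this subsection $E$ is the Hessian curve, and constants may depend on $p$ and $k$. The cells are the three thirds of the circle, which we label by the values of $f$. The number of branches of length one over the cell $\varepsilon$ that lie in the cell $\varepsilon'$ is
$$Q(\varepsilon,\varepsilon')=\begin{cases}\frac{p-1}3+\mathbf 1_{\varepsilon'=\varepsilon}&\text{if }p\equiv1\bmod3,\\[2pt] \frac{p+1}3-\mathbf 1_{\varepsilon'=-\varepsilon}&\text{if }p\equiv2\bmod3.\end{cases}$$
All these numbers are positive.

Let $Q_k$ be the matrix indexed by the $3k-2$ pairs $(s,\varepsilon)$ with $s$ and $s-\varepsilon$ in $\{1,\dots,k\}$. Its entry from $(s,\varepsilon)$ to $(s+\varepsilon',\varepsilon')$ is $Q(\varepsilon,\varepsilon')$, and its other entries are zero. It is irreducible and has a positive diagonal entry. Let $\rho=\rho_{p,k}$ be its Perron eigenvalue. The row sums show that $\rho<p$, and that $\rho>1$ except for $\rho_{5,1}=1$.

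The Perron–Frobenius theorem gives two counts.

- There are $\asymp\rho^j$ branches of length $j$ over $I$ with $\theta>j$.
- There are $O(\rho^j)$ branches of length $j$, over any cell, along which $T_0,\dots,T_j$ take at most $k$ values.

**Proposition 4.3 –** *Suppose $\rho>1$, and let $\delta=\log_p\rho$.*

1. *One has $\mathcal A_k=\beta_kd/3+O(d^\delta)$, and $O(d^\delta)$ residues lie in orbits of range less than $k$.*
2. *If $d=p^r-1$, then $\beta_kp^r/3-\mathcal A_k\gg d^\delta$, and there are $O(d^\delta/r)$ orbits of range less than $k$.*

*If $\rho=1$, assertion 1 holds with $\log d$ in place of $d^\delta$.*

*Proof:* (1) Let $J=\lceil\Lambda\rceil$. Apply (4.2) to the branches of length $j\le J$ with $\theta=j$, and to those of length $J$ with $\theta>J$. Each branch of the first kind causes an error $O(1)$ in (4.3). Each branch of the second kind has $d|\gamma|<1$, so it too causes an error $O(1)$. The total error is $O(\sum_{j\le J}\rho^j)$, as required.

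Apart from at most three residues with $m/d\in\Sigma$, a residue in an orbit of range less than $k$ follows one of $O(\rho^J)$ branches of length $J$. Each of these has at most one follower.

(2) All words now have period dividing $r$. If the sums in (4.3) are positive for $j<r$, they stay positive forever. So $\mathcal A_k$ counts the followers of branches $\gamma$ of length $j<r$ with $\theta=j$ and $T_j=0$.

Such a branch lies in $-I$. Let $y\in\gamma$ satisfy $p^ry=y$. Then $p^jy$ lies in a branch of length $r-j$ over $-I$ that is contained in $I$, and there are $\lfloor p^{r-j}/3\rfloor$ of those. Each choice confines $y$ to an arc of length $p^{-r}/3<1/d$. So $\gamma$ has at most $p^{r-j}/3$ followers, and
$$\mathcal A_k\le\frac{p^r}3\,\mathbb P(T_\theta=0,\ \theta<r).$$
Any walk still in $[1,k]$ can reach $0$ by at most $k$ letters $-1$. Therefore
$$\mathbb P(T_\theta=0,\ \theta\ge r)\ge p^{-k}\,\mathbb P(\theta\ge r)\gg(\rho/p)^r ,$$
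which proves the first claim.

Apply assertion 1 with $p^{r'}-1$ in place of $d$. It shows that there are $O(\rho^{r'}/r')$ orbits of length $r'$ and range less than $k$. Summing over $r'\le r$ gives $O(\rho^r/r)$. ∎

### 4.4 Sums along orbits

**Proposition 4.4 –** *One has $\sum_mS(m)/n_m\ll_\epsilon d\,n^{-1/2+\epsilon}$.*

*Proof:* Let $r$ be the length of some orbit and put $e=d_r$. Then $p$ has order $r$ modulo $e$. Expand
$$f(m/e)=\sum_{a\bmod e}c_a\exp(2\pi iam/e).$$
We have $c_0=0$ and $|c_a|\le1/|a|$, where $|a|$ is the distance from $a$ to $e\mathbb Z$. For any complex numbers $z_j$ of modulus at most one, orthogonality gives
$$\frac1e\sum_{m\bmod e}\Big|\sum_{j<r}z_jf(p^jm/e)\Big|^2\le r\sum_{a\ne0}\sum_{j<r}\frac1{|a|\,|p^ja|}\le2r\sum_{a\ne0}\frac1{|a|}\sum_{\substack{j<r\\|p^ja|\ge|a|}}\frac1{|p^ja|}.$$
The last step uses the symmetry $(a,j)\mapsto(p^ja,-j)$.

The inner sum is at most $r/|a|$. To bound it another way, let $g=\gcd(a,e)$. The numbers $|p^ja|$ are positive multiples of $g$. Each occurs at most $2g$ times, because the $p^j$ are distinct modulo $e$. So the inner sum is also at most $2(1+\log r)$. Splitting at $|a|=r$, the whole expression is $O(r\log^22r)$.

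Now complete the sums. The $b$-th Fourier coefficient of an interval in $\mathbb Z/r\mathbb Z$ has modulus at most $1/\max\{1,|b|\}$. Taking $z_j=\exp(2\pi ibj/r)$ and using the Cauchy–Schwarz inequality, we get
$$\sum_{m\bmod e}\ \max_{J\le r}\Big|\sum_{j<J}f(p^jm/e)\Big|\ll e\sqrt r\,\log^22r .$$
Since $d_r\le dr/n$, it follows that
$$\sum_m\frac{S(m)}{n_m}\ll\sum_{r\mid n}\frac{d\sqrt r}{n}\log^22r\ll_\epsilon d\,n^{-1/2+\epsilon}.\qquad∎$$

## 5. Analogues of the Brauer–Siegel theorem

### 5.1 The BSD formula

Let $\tau$ be the Tamagawa number of $E_d$. Let $L^*$ be the value at $T=q^{-1}$ of $L(E_d/K,T)$ after all factors $1-qT$ have been removed. Since $\text{Ш}_d$ is finite, the theorem of Tate and Milne (see [U2]) gives
$$L^*=\frac{|\text{Ш}_d|\cdot\mathrm{Reg}_d}{H_d}\cdot\frac{q\,\tau}{|E_d(K)_{\rm tors}|^2}.$$

**Proposition 5.1 –** *One has*
$$\log|\text{Ш}_d|\le\log(|\text{Ш}_d|\cdot\mathrm{Reg}_d)+O(\nu\Omega)\le\log H_d+O(\nu\Omega).$$

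*Proof:* The $L$-function is $\det(1-T\,\mathrm{Fr}_q)$ on the space (1.3), and Frobenius permutes the lines of that decomposition. So it is a product of factors $1-z(qT)^l$, one for each orbit of $q$ on $Z$. Here $l$ is the length of the orbit, and $|z|=1$ by Deligne's theorem. For Hessian curves these factors are computed in [Gr, Thm. 3.1].

Each factor contributes at most $2l$ to $L^*$, and each orbit of $p$ contains at most $\nu$ orbits of $q$. Hence $\log L^*\le\nu\Omega$.

The bad places other than $0$ and $\infty$ correspond to the cycles of an affine map $m\mapsto qm+b$ on $\mathbb Z/d\mathbb Z$. Each power of this map has no more fixed points than the same power of $m\mapsto qm$. By Burnside's lemma, there are at most $\nu|\mathscr O|$ such places (this argument is from [U5, §2]). As $\deg j(E)\le6$, we get $\tau\le(6d)^2\,6^{\nu|\mathscr O|}$, so $\log\tau\ll\nu\Omega$.

The points that reduce to the identity component at every place form a subgroup of index at most $\tau$. This subgroup is torsion-free and the height pairing is integral on it [SS]. So $|E_d(K)_{\rm tors}|\le\tau$ and $\mathrm{Reg}_d\ge\tau^{-2}$. Both inequalities follow. ∎

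Note that $\nu\Omega/\log H_d\ll\Omega/d$, which is bounded in Lemma 2.1.

### 5.2 Proofs of the estimates

*Proof of the estimates in Theorem 1:* By (3.2), Lemma 2.1 and Proposition 4.2,
$$\frac{\log|\text{Ш}_d[p^k]|}{\log H_d}=\beta_k+O(k/\Lambda).\tag{5.1}$$
This is the second estimate. Proposition 5.1 gives $\log|\text{Ш}_d|/\log H_d\le1+O(\Lambda^{-1/2})$, so for the first estimate we may assume $\Lambda\ge1$.

Put $k_0=\lceil\sqrt\Lambda\rceil$. Then $1-\beta_k\ll\Lambda^{-1/2}$ for all $k\ge k_0$. Comparing (5.1) for $k_0$ with the upper bound for $|\text{Ш}_d|$, we find
$$\log\big[\text{Ш}_d:\text{Ш}_d[p^{k_0}]\big]\ll\Lambda^{-1/2}\log H_d .$$
Let $k=v_p(N)$. The intersection of $\text{Ш}_d[N]$ with $\text{Ш}_d[p^{k_0}]$ is $\text{Ш}_d[p^{\min\{k,k_0\}}]$, so its index in $\text{Ш}_d[N]$ obeys the same bound. It remains to apply (5.1) with $\min\{k,k_0\}$. ∎

*Proof of Theorem 2:* The estimate follows from (3.1) and Proposition 4.3(1). For $d=p^r-1$, Proposition 4.3(2) gives a constant $c>0$ such that
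$$\log_q|\mathrm{Sel}_{p^k}(E_d/K)|\le\beta_k\frac d3-c\,d^\delta+O_{p,k}(d^\delta/r).$$
So the error has exact order $d^\delta$. ∎

*Proof of Theorem 3:* Apply Theorem 1 with $N$ a large power of $p$, and combine (3.3) with Proposition 4.4. Together these give
$$\frac{\log|\text{Ш}_d[p^\infty]|}{\log H_d}\ge1-O_\epsilon\big(\min\{n^{-1/2+\epsilon},\Lambda^{-1/2}\}\big).$$
By Proposition 5.1 and Lemma 2.1, this lower bound passes to $|\text{Ш}_d|$ and to $|\text{Ш}_d|\cdot\mathrm{Reg}_d$, and the matching upper bound holds for all three quantities. ∎

### 5.3 Optimality in Theorem 1

Let $E$ be the Hessian curve and let $d=p^r+1$. Every orbit has length at most $2r$ and is stable under $m\mapsto-m$. As $f$ is odd, every word has finite range.

The surface $X$ is defined over $\mathbb F_p$, so we may choose the $e_m$ over $\mathbb Z_p$. Then $\varphi/p$ is a linear isometry of their $\mathbb Q_p$-span, and the cup product pairs $e_m$ nontrivially with $e_{-m}$. Let $o\subset Z$ be the orbit of $m$, and let $u$ be the product of its units.

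Suppose $m\ne-m$. Then $|o|=2a$ and $p^am=-m$. The map $\psi=(\varphi/p)^a$ satisfies $\psi^2e_m=ue_m$, so
$$0\ne\langle e_m,\psi e_m\rangle=\langle\psi e_m,\psi^2e_m\rangle=u\langle e_m,\psi e_m\rangle .$$
Hence $u=1$. By the normal basis theorem, $W\cong\mathbb Z_p[\sigma]/(\sigma^\nu-1)$. So $C(0)=W/(\sigma^{|o|}-1)W$ is free of positive rank.

Suppose instead $m=-m$. Then the word is zero and $u=\pm1$. Since $p$ is odd, $C(0)$ is again torsion-free.

Proposition 2.4(3) and Theorem 3.1 now give
$$|\text{Ш}_d[p^\infty]|\le q^{h-1}\,p^{-\sum_oR(w_o)}.$$
For large $r$, Proposition 4.2 provides at least $d/(12r)$ orbits of range $\gg\sqrt r$. So there is an absolute constant $c>0$ with
$$\frac{\log|\text{Ш}_d[p^\infty]|}{\log H_d}\le1-\frac{c}{\nu\sqrt r}.$$
Since $\beta_k\to1$, the error in Theorem 1 is $\gg_q(\log d)^{-1/2}$ when $N$ is a large power of $p$. This completes the proof of Theorem 1. ∎

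Here $n=2r$, so the exponent $1/2$ of $n$ in Theorem 3 is also optimal for $|\text{Ш}_d[p^\infty]|$.
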